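\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref,cite}
\allowdisplaybreaks[4]
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\eq{\equiv}
\def\ve{\varepsilon}
\def\fp{\mathfrak p}
\def\fP{\mathfrak P}
\def\ft{\mathfrak t}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\cT{\mathcal T}
\def\bF{\mathbf F}
\def\bk{\mathbf k}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sinc}{sinc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Quasi-periods modulo $p$ are almost never small]{Quasi-periods modulo $p$ are almost never small, with applications to generalized central trinomial coefficients}
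\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_k(b,c)$ be the coefficient of $x^k$ in $(x^2+bx+c)^k$. Apart from degenerate cases, a sum $\sum_{k=0}^{p-1}P(k)T_k(b,c)^2/m^k$ with polynomial weight $P$ is congruent modulo $p$ to a combination of the Frobenius trace and the finite quasi-period of an elliptic curve. We prove that the least absolute residue of a finite quasi-period exceeds $p^{1-\ve}$ for all but $O(X^{1-\delta})$ primes $p\le X$. This holds for every elliptic curve over a number field, provided that the ordinary primes are omitted when the curve has complex multiplication. As applications, we determine exactly which of these sums have evaluations of Gauss type, and we show that Gauss's congruence for $\binom{(p-1)/2}{(p-1)/4}$ has no such analogue for $p\eq3\pmod4$.
\end{abstract}

\subjclass[2020]{Primary 11A07, 11G05; Secondary 11B65, 11G10, 11J89}
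\keywords{Generalized central trinomial coefficients, congruences, quasi-periods, Cartier operator, interpolation determinants}
\maketitle

\section{Introduction}

Given $b,c\in\Z$ and $n\ge0$, write $T_n(b,c)$ for the coefficient of $x^n$ in $(x^2+bx+c)^n$, and put $d=b^2-4c$. These generalized central trinomial coefficients include $T_n=T_n(1,1)$, the central binomial coefficients $T_n(2,1)$ and the central Delannoy numbers $T_n(3,2)$.

Many congruences for such numbers are modelled on a theorem of Gauss: if $p=x^2+4y^2$ is a prime and $x\eq1\pmod4$, then
\begin{equation}\label{gauss}
\binom{(p-1)/2}{(p-1)/4}\eq2x\pmod p.
\end{equation}
The point of \eqref{gauss} is that a residue which could be as large as $p/2$ has size only $O(\sqrt p)$. Numerous evaluations of this kind were found or conjectured by Z.-H. Sun and Z.-W. Sun (see, e.g., \cite{SunZH,Sun}). Chen and Wang \cite{CW} determined $\sum_{k=0}^{p-1}T_k(b,c)^2/m^k$ modulo $p^2$ when $m=-d$ and when $(m-d)^2=16cm$. In particular, they obtained
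\begin{equation}\label{cw}
\sum_{k=0}^{p-1}\frac{T_k(2,2)^2}{4^k}\eq
\begin{cases}(\frac2p)(2x-\frac p{2x})&\text{if }p\eq1\pmod4,\\
(-1)^{(p+1)/4}2p\big/\binom{(p+1)/2}{(p+1)/4}&\text{if }p\eq3\pmod4\end{cases}
\end{equation}
modulo $p^2$, with $x$ as in \eqref{gauss}.

This raises the converse problem. Which sums of this type have small residues modulo $p$? Does the binomial coefficient left in the second line of \eqref{cw} have an evaluation like \eqref{gauss}? We answer both questions by proving a general theorem on elliptic curves.

We first fix some terminology. For $t\in\F_p$, let $\|t\|_p$ be the least absolute value of an integer representing $t$. We say that a property holds for \emph{almost all} primes in a set if, for some $\delta>0$, it fails for only $O(X^{1-\delta})$ of those of norm at most $X$. Let $E\colon y^2=f(x)$ be an elliptic curve over a number field $K$, with $f$ cubic, and let
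$$
\eta=(ux+v)\frac{dx}y\qquad(u,v\in K,\ u\ne0).
$$
For a prime $\fp$ of $K$ of degree one and large norm $p$, let $a_\fp\in\Z$ be the trace of Frobenius. It satisfies $|a_\fp|\le2\sqrt p$ and is congruent to the coefficient of $x^{p-1}$ in $f^{(p-1)/2}$. The \emph{finite quasi-period} of $\eta$ is
$$
\beta_\fp=[x^{p-1}]\,(ux+v)f(x)^{(p-1)/2}\bmod\fp\ \in\F_p.
$$

Our main result is the following.

\begin{theorem}\label{main}
Let $E$ and $\eta$ be as above, and let $\ve>0$.

{\rm(i)} If $E$ has no complex multiplication over $\overline\Q$, then
\begin{equation}\label{large}
\|\beta_\fp\|_p>p^{1-\ve}
\end{equation}
for almost all primes $\fp$ of degree one.

{\rm(ii)} If $E$ has complex multiplication, then \eqref{large} holds for almost all primes $\fp$ of degree one with $a_\fp=0$.
\end{theorem}

The exponent $1$ is best possible. The restriction in (ii) cannot be dropped, since a suitable $\eta$ then has $\beta_\fp=0$ at all large ordinary primes.

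The earlier results known to us concern non-vanishing and transcendence. Bost's algebraicity criterion \cite{Bost}, applied to the universal vector extension of $E$, shows that $\beta_\fp\ne0$ infinitely often, and it is classical that $a_\fp$ and $\beta_\fp$ do not vanish together. Luca and Zudilin \cite{LZ} proved, for non-CM curves over $\Q$, that $(a_p)_p$ is transcendental in the ring $\prod_p\F_p/\bigoplus_p\F_p$ (see also \cite{MS}). Their proof uses the smallness of $a_p$ and its Galois-theoretic meaning, neither of which is available for $\beta_p$. We know of no earlier lower bound for $\|\beta_\fp\|_p$ that tends to infinity on a set of primes of density one.

Now let $b,c,m\in\Z$ satisfy
\begin{equation}\label{lam}
cm(m-d)\ne0\quad\text{and}\quad\lambda:=\frac{16cm}{(m-d)^2}\ne1.
\end{equation}
(The degenerate case $\lambda=1$ is the second case of \cite{CW}.) Let $a_p$ be the trace of Frobenius of $y^2=x(x+1)(x+\lambda)$, and for $P\in\Q[k]$ set
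$$
S_p(P)=\sum_{k=0}^{p-1}P(k)\frac{T_k(b,c)^2}{m^k}.
$$

\begin{theorem}\label{sums}
Assume \eqref{lam} and let $\ve>0$. There is an explicitly computable linear form $u\colon\Q[k]\to\Q$, with $u(1)=0$, $u(k)\ne0$ if $m\ne-d$, and $u(k^2)\ne0$ if $m=-d$, which has the following properties.

{\rm(i)} If $u(P)=0$, then there is $v\in\Q$ with $S_p(P)\eq va_p\pmod p$ for all large $p$.

{\rm(ii)} If $u(P)\ne0$ and $\lambda\notin\{-1,2,1/2\}$, then $\|S_p(P)\|_p>p^{1-\ve}$ for almost all $p$.

{\rm(iii)} If $u(P)\ne0$ and $\lambda\in\{-1,2,1/2\}$, then the conclusion of {\rm(i)} holds for the primes $p\eq1\pmod4$, and that of {\rm(ii)} for the primes $p\eq3\pmod4$.
\end{theorem}

Thus (i) and the first half of (iii) account for all evaluations of these sums, on any set of primes of positive density, by rational numbers of bounded denominator and size $O(p^{1-\ve})$. The two evaluations in terms of $x$ in \cite{CW} have $\lambda=2$ and $\lambda=1/2$. Here are some concrete consequences.

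\begin{corollary}\label{cor}
Let $\ve>0$. For almost all primes $p\eq3\pmod4$ we have
\begin{equation}\label{cor1}
\bigg\|\binom{(p+1)/2}{(p+1)/4}\bigg\|_p>p^{1-\ve}.
\end{equation}
For almost all primes $p$ we have
\begin{equation}\label{cor2}
\bigg\|\sum_{k=0}^{p-1}(-1)^kT_k^2\bigg\|_p\le2\sqrt p\quad\text{but}\quad\bigg\|\sum_{k=0}^{p-1}(-1)^kkT_k^2\bigg\|_p>p^{1-\ve}.
\end{equation}
Moreover, in case {\rm(ii)} of Theorem \ref{sums}, each nonzero $\Phi\in\Z[x]$ satisfies $\Phi(S_p(P))\not\eq0\pmod p$ for almost all $p$.
\end{corollary}

One expects $\beta_\fp/p$ to be equidistributed modulo $1$ along the primes in Theorem \ref{main}. We do not prove this, and our exponent $\delta$ is very small.

To prove Theorem \ref{main}, we construct many abelian varieties isogenous to a large power of $E$, each with three endomorphisms of its de Rham homology. Over $\C$ the resulting points impose independent conditions on polynomials of degree $X^{1-\delta}$. Modulo a prime $p\asymp X$ at which \eqref{large} fails, most of them coincide. An interpolation determinant then limits the number of such primes.

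The construction uses the Clifford algebra of Kuga and Satake \cite{KS}, and the coincidences come from special endomorphisms in the sense of \cite{MP}. The last step follows the larger sieve \cite{Gallagher} and the $p$-adic determinant method \cite{HB}. The interpolation problem was suggested by Mochizuki's interpolation at torsion points of the universal extension \cite{Mochizuki}. A different determinant method, due to Matsusaka, has recently given non-vanishing results for Fermat quotients and Bernoulli numbers (see \cite{NW}). All proofs are given in Section 2.

\section{Proofs of Theorems \ref{main} and \ref{sums} and Corollary \ref{cor}}

Fix $E$, $\eta$ and an embedding $K\subset\overline\Q\subset\C$. We may assume that $0<\ve<1/2$. Put $\cH=H_1(E(\C),\Z)$. By Poincar\'e duality we regard $\omega=dx/y$ and $\eta$ as a basis of the de Rham homology of $E$, and hence of $\cH\otimes\C$. Up to signs and a common factor, their four coordinates in a basis of $\cH$ are the periods of $\omega$ and $\eta$.

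Our only input from transcendence theory is the following lemma. Its second assertion is Gaudron's theorem on linear forms in logarithms, applied to a period of the square of the universal vector extension of $E$.

\begin{lemma}[Masser \cite{Masser}, Gaudron \cite{Gaudron}]\label{trans}
The four coordinates of $\omega$ and $\eta$ span a $\overline\Q$-vector space of dimension $4$ if $E$ has no CM, and of dimension $2$ otherwise. For each $j\ge1$ there is $C>0$ with the following property. For $H\ge2$, a linear combination of these coordinates whose coefficients have degree at most $j$ and logarithmic height at most $\log H$ is either zero or of absolute value at least $H^{-C}$.
\end{lemma}

Let $\ft$ be the space of trace-zero endomorphisms of $\cH\otimes\Q$. We give it the quadratic form $Q(t)=\det t=-t^2$, whose bilinear form is $\<t,t'\>=-\frac12\operatorname{tr}(tt')$. In a basis of $\cH$, the matrices
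$$
x_1=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad x_2=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad x_3=\begin{pmatrix}0&1\\1&0\end{pmatrix}
$$
are orthogonal, and $\chi_i:=Q(x_i)=\pm1$. Their $\Z$-span $\ft_0$ contains twice every integral element of $\ft$. Define $y_0,y_1,y_2\in\ft_\C$ by
$$
y_0\colon(\omega,\eta)\mapsto(0,\omega),\quad y_1\colon(\omega,\eta)\mapsto(\omega,-\eta),\quad y_2\colon(\omega,\eta)\mapsto(\eta,0).
$$
The line $\C\omega$ is not real, so a real matrix acting on $\omega$ by a real scalar is itself scalar. Hence $\ft_\C=\ft_\R\oplus\R y_1\oplus\C y_0$. We may therefore choose complex linear coordinates $(z,w)\in\C^2\times\C$ on $\ft_\C$ such that $z(y_0)=0$, $w(y_0)=1$, and $w$ is real on the real hyperplane $\ft_\R+\R y_1+\R y_0$. Norms are taken in these coordinates. Define the discrete group
$$
\Gamma=\begin{cases}\ft_0\oplus\Z y_1\oplus\Z y_0&\text{if $E$ has no CM},\\ \ft_0\oplus\Z y_0&\text{if $E$ has CM}.\end{cases}
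$$

\begin{lemma}\label{dioph}
There is an integer $\kappa\ge1$ such that the following hold whenever $H\ge2$ and the $\gamma_i\in\Gamma$ are linearly independent over $\Z$ with $|\gamma_i|\le2H$.

{\rm(i)} For four such vectors, $\max_i|w(\gamma_i)|\ge H^{-\kappa}$.

{\rm(ii)} For two such vectors, $|\gamma_1\wedge\gamma_2|\ge H^{-\kappa}$, where the exterior product is taken over $\C$.
\end{lemma}

\begin{proof}
Suppose that one of the assertions has a counterexample, with $H=H_\kappa$, for every $\kappa$. Fix a nonprincipal ultrafilter on the indices $\kappa$; all conditions on sequences are understood along it. Let $\bF$ be the ring of complex sequences bounded by some fixed power of $H_\kappa$, modulo the sequences bounded by every fixed negative power of $H_\kappa$. It is a field containing $\C$. The sequences of algebraic numbers of bounded degree and logarithmic height $O(\log H_\kappa)$ give an algebraically closed subfield $\bk$.

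By Lemma \ref{trans}, $\overline\Q$-linear combinations of the coordinates of $\omega,\eta$ that are independent over $\overline\Q$ remain independent over $\bk$. Sequences of nonzero integers, of nonzero periods of $\omega$, or of nonzero vectors of $\Gamma$ remain nonzero over $\bF$. In particular, the coordinate vectors of the $\gamma_i$ in a basis of $\Gamma$ are independent over $\bF$.

(i) Here $w(\gamma_i)=0$ in $\bF$ for $1\le i\le4$. In the CM case $\Gamma$ has rank $4$, and this contradicts $w(y_0)=1$. Otherwise $\Gamma$ has rank $5$. The four equations, together with $w(y_0)=1$, then force the values of $w$ on a basis of $\Gamma$ to lie in $\bk$. Hence $w=\<\cdot,t\>$ with $t\in\ft\otimes\bk$, and
$$
t\omega=-w(y_1)\omega-2\eta.
$$
This gives a nontrivial $\bk$-linear relation among the coordinates of $\omega$ and $\eta$, which is impossible.

(ii) Here $\gamma_1=\tau\gamma_2$ for some nonzero $\tau\in\bF$. Write $\gamma_i=t_i+m_iy_1+m_i'y_0$, and put $P_i=m_i+t_i$ and $\bar P_i=m_i-t_i$. Evaluating at $\omega$ and $\eta$ gives
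\begin{equation}\label{pencil}
(P_1-\tau P_2)\omega=0,\qquad(\bar P_1-\tau\bar P_2)\eta=(m_1'-\tau m_2')\omega.
\end{equation}

Suppose first that $\tau\in\bk$. If $E$ has no CM, then \eqref{pencil} gives $P_1=\tau P_2$ and hence $m_1'=\tau m_2'$, contrary to independence. If $E$ has CM, then $m_1=m_2=0$. Diagonalizing the complex multiplication, we can write $\omega=\varpi e_1$ and $\eta=\varpi'e_2+\alpha\omega$, where the basis $e_1,e_2$ and the number $\alpha$ are algebraic, and $\varpi,\varpi'$ are independent over $\bk$. Now \eqref{pencil} yields
$$
-\varpi'(t_1-\tau t_2)e_2=\varpi(m_1'-\tau m_2')e_1.
$$
Thus $m_1'=\tau m_2'$, and then $t_1=\tau t_2$, again contrary to independence.

Now suppose that $\tau\notin\bk$. Then $\det(P_1-ZP_2)\in\bk[Z]$ vanishes identically. No nonzero integral matrix kills $\omega$, so if one $P_i$ is zero then both are, and $\gamma_1,\gamma_2\in\Z y_0$. Hence $P_1$ and $P_2$ have rank one, and they have a common kernel or a common image. A common kernel would give $\tau\in\bk$ by \eqref{pencil}. Therefore $P_i=e\,\ell_i$, with a nonzero vector $e$ and independent linear forms $\ell_1,\ell_2$, all defined over $\bk$.

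The traces $2m_i=\ell_i(e)$ are not both zero, so $E$ has no CM. We have $\tau=\ell_1(\omega)/\ell_2(\omega)$ and $\bar P_i=\ell_i(e)-e\,\ell_i$. The nonzero form $\ell=\ell_1(e)\ell_2-\ell_2(e)\ell_1$ kills $e$. Applying it to the second equation in \eqref{pencil} and multiplying by $\ell_2(\omega)/\ell(\omega)$, we obtain
$$
\ell(\eta)=m_1'\ell_2(\omega)-m_2'\ell_1(\omega).
$$
This is another nontrivial $\bk$-linear relation, and the proof is complete.
\end{proof}

Interpolation on the points of a full lattice in a complex ball of radius $R$ requires degree about $R^2$. Lemma \ref{dioph} lets us do better for $\Gamma$, even in a long box. Set
$$
\Sigma(R)=\{\gamma\in\Gamma:\ |z(\gamma)|\le R,\ |w(\gamma)|\le R^{2-\ve}\}.
$$

\begin{lemma}\label{interp}
There is $\delta_1\in(0,1)$ with the following property. For all large $R$ and each $\gamma\in\Sigma(R)$, there is a polynomial $F_\gamma$ on $\ft_\C$, of degree at most $R^{2-\delta_1}$ and with coefficients bounded by $\exp(R^{2-\delta_1})$, which equals $1$ at $\gamma$ and vanishes on the rest of $\Sigma(R)$.
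\end{lemma}

\begin{proof}
Let $h$ be a large integer, and put $H_1=h^{3\kappa+12}$ and $H_2=h^3$. By Lemma \ref{dioph}(i), the set
$$
\Gamma_1=\{\gamma\in\Gamma:\ |z(\gamma)|\le H_1,\ |w(\gamma)|<H_1^{-\kappa}\}
$$
spans a real space of dimension at most $3$. So some complex linear form $\ell_2$ in $z$, of norm $1$, is real on $\Gamma_1$. The elements of
$$
\Gamma_2=\{\gamma\in\Gamma_1:\ |z(\gamma)|\le H_2,\ |\ell_2(\gamma)|<H_2^{-\kappa-2}\}
$$
lie within $2H_2^{-\kappa-2}$ of the complex line $\ell_2=w=0$. By Lemma \ref{dioph}(ii), they lie on one real line. So some linear form $\ell_3$ in $z$, of norm $1$, satisfies $\ell_3=\pm|z|$ on $\Gamma_2$. Since $z(\Gamma)$ is discrete, we have $|z|\ge c_0$ on $\Gamma_2\setminus\{0\}$, with $c_0>0$ independent of $h$.

With $\sinc t=(\sin t)/t$, define
$$
\Psi=\sinc(3H_1^\kappa w)^{h^{6\kappa+22}}\cdot\sinc(3H_2^{\kappa+2}\ell_2)^{h^4}\cdot\sinc(3\ell_3/c_0)^h.
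$$
We claim that
\begin{equation}\label{peak}
|\Psi(\gamma)|\,e^{-|z(\gamma)|^2/h}\le e^{-h}\qquad(0\ne\gamma\in\Gamma).
\end{equation}
Recall that $|\sinc t|\le e^{|t|}$ on $\C$, and $|\sinc t|\le\min(1,1/|t|)$ on $\R$. Thus the first factor of $\Psi$ is at most $1$ on $\Gamma$, and the second is at most $1$ on $\Gamma_1$. Everywhere, the second and third factors are at most $\exp(3h^{3\kappa+10}|z|)$ and $\exp(3h|z|/c_0)$ respectively.

These bounds prove \eqref{peak} if $|z(\gamma)|>H_1$, and also if $\gamma\in\Gamma_1$ and $|z(\gamma)|>H_2$. If $|z(\gamma)|\le H_1$ and $\gamma\notin\Gamma_1$, the left side of \eqref{peak} is at most $3^{-h^{6\kappa+22}}\exp(O(h^{6\kappa+21}))$. If $|z(\gamma)|\le H_2$ and $\gamma\in\Gamma_1\setminus\Gamma_2$, it is at most $3^{-h^4}\exp(O(h^3))$. If $\gamma\in\Gamma_2$, it is at most $3^{-h}$. This proves the claim.

For $\gamma\in\Sigma(R)$, consider the entire function
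$$
G_\gamma(\zeta)=\Psi(\zeta-\gamma)\exp\Big(\big(2z(\zeta)\cdot\overline{z(\gamma)}-|z(\gamma)|^2\big)/h\Big).
$$
By \eqref{peak}, the matrix $\big(G_\gamma(\gamma')e^{-|z(\gamma')|^2/h}\big)$, indexed by $\Sigma(R)$, has diagonal entries $1$ and all other entries bounded by $e^{-h}$.

Put $\kappa'=3\kappa^2+18\kappa+22$, $\delta_1=\ve/(2\kappa'+2)$ and $h=\lceil R^{2\delta_1}\rceil$. On the polydisc with radii $3R,3R,3R^{2-\ve}$ we have
$$
\log|G_\gamma|\le O(R^2/h+h^{\kappa'}R^{2-\ve})=O(R^{2-2\delta_1}).
$$
By Cauchy's inequalities, the Taylor coefficients of $G_\gamma$ are bounded by $\exp(O(R^{2-2\delta_1}))$, and truncation at degree $R^{2-\delta_1}$ changes its values on $\Sigma(R)$ by less than $e^{-R}$. Since $|\Sigma(R)|\ll R^6$, the matrix remains invertible after truncation, and the entries of its inverse are bounded by $2$. The corresponding linear combinations of the truncations give the $F_\gamma$.
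\end{proof}

We next construct the auxiliary points. Set
$$
\theta=\delta_1/8,\qquad n=\lceil121/\theta\rceil,\qquad s=2^{n+1}.
$$
The regular representation of a Clifford algebra provides pairwise anticommuting signed permutation matrices $J_0,\ldots,J_n$ of size $s$, with $J_0^2=-1$ and $J_k^2=1$ for $k\ge1$. Thus $J_0$ is skew-symmetric and the others are symmetric. Let $A=E^s$ with the product polarization, so that $\cH_A:=H_1(A(\C),\Z)=\cH\otimes\Z^s$.

Extend $Q$ to $V=\ft\oplus\Q^n$ by $Q(t+\mu)=Q(t)+|\mu|^2$. The lattice $\Lambda=\ft_0\oplus\Z^n$ is unimodular. We let $t+\mu\in V$ act on $\cH_A\otimes\Q$ as
\begin{equation}\label{cliff}
t\otimes J_0+1\otimes\sum_{k=1}^n\mu_kJ_k,
\end{equation}
and we use the same formula in the other homology theories. Each $v\in V$ is self-adjoint for the symplectic form and satisfies $v^2=Q(v)$. Hence an anisotropic $v$ is a symplectic similitude with multiplier $Q(v)$, and conjugation by $v$ acts on $V$ as minus the reflection in $v$.

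Fix an integer $M\ge2$, to be chosen before Lemma \ref{indep}, and put $M_1=M^4-1$. From now on $X$ is large, and implied constants may depend on all the data fixed so far, but not on $X$ or on the prime considered. Let $N$ be the power of $2$ in $[X^{1/2+\theta},2X^{1/2+\theta})$, and put
$$
R_1=\begin{cases}N&\text{if $E$ has no CM},\\1/2&\text{if $E$ has CM},\end{cases}\qquad R_2=NX^{1/2-\ve}.
$$
Let $\cT$ be the set of triples $(B,\mu_1,\mu_2)$ of the following kind. The entry $B=(B_1,B_2,B_3)$ consists of pairwise orthogonal vectors of length $N$ in $\Z^n$. Each $\mu_j\in\Z^n\cap[-R_j,R_j]^n$ is orthogonal to all the $B_i$. We also put $\mu_0=0$.

\begin{lemma}\label{count}
We have $X^{-84}(N^3R_1R_2)^n\ll|\cT|\le X^{O(1)}$.
\end{lemma}

\begin{proof}
The upper bound is clear. View $B$ as an $n\times3$ matrix, and choose its first $n-24$ rows arbitrarily with entries bounded by $N/\sqrt{3n}$. The Gram matrix $(G_{ij})$ of the columns chosen so far has $|G_{ij}|\le N^2/3$. Therefore
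$$
N^2\sum_iZ_i^2-\sum_{i,j}G_{ij}Z_iZ_j=\sum_{i<j}|G_{ij}|(Z_i\pm Z_j)^2+\sum_i\Big(N^2-\sum_j|G_{ij}|\Big)Z_i^2
$$
is a sum of $24$ squares of integral linear forms, by the four-square theorem. These forms supply the remaining rows. So there are $\gg N^{3n-72}$ choices of $B$.

For each $B$, the map $\mu\mapsto(\<\mu,B_i\>)_i$ takes $O((R_jN)^3)=O(X^6)$ values on $\Z^n\cap[0,R_j]^n$. Taking differences within its largest fibre gives $\gg R_j^nX^{-6}$ choices of $\mu_j$.
\end{proof}

For $B$ as above, define
$$
g_B=\prod_{i=1}^3(MNx_i+B_i)x_i^{-1}\in\End(\cH_A).
$$
This is a similitude with positive multiplier dividing $N^6M_1^2$. Moreover $g_B/(MN)^3\to1$ as $M\to\infty$, uniformly in $N$ and $B$. Conjugation by $g_B$ is a rotation $\rho_B$ of $V$. It fixes $\mu_1$ and $\mu_2$, and the reflection formula gives
\begin{equation}\label{rho}
\rho_B(Nx_i)=\frac{(M^2-\chi_i)Nx_i+2MB_i}{M^2+\chi_i}.
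\end{equation}

Let $A_B$ be the torus $(\cH_A\otimes\R)/\cH_A$, with the complex structure transported from $A$ by $g_B$. It is a principally polarized abelian variety with an isogeny $g_B\colon A\to A_B$, so it is defined over $\overline\Q$. A fixed symplectic basis of $\cH_A$ gives level-$3$ structures on $A$ and $A_B$.

Let $\cM$ be the quasi-projective fine moduli scheme over $\Z[1/3]$ of principally polarized abelian varieties of dimension $s$ with level-$3$ structure. Let $Y\to\cM$ be the vector bundle of triples of endomorphisms of the first de Rham homology. To $(B,\mu_1,\mu_2)\in\cT$ we attach the point
$$
(A_B;\xi_0,\xi_1,\xi_2)\in Y(\overline\Q),\qquad\xi_j=g_B(Ny_j+\mu_j)g_B^{-1}.
$$
As an endomorphism of $\cH_A\otimes\C$, the element $\xi_j$ is the vector $\rho_B(Ny_j)+\mu_j\in V_\C$. By \eqref{rho}, its $k$th coordinate in $\C^n$ is $\<y_j,\zeta_k\>/M_1$, where
\begin{equation}\label{zeta}
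\zeta_k=M_1\bigg(\sum_{i=1}^3\frac{2M\chi_i}{M^2+\chi_i}B_{ik}x_i-\mu_{1k}y_1-2\mu_{2k}y_0\bigg)\in\Gamma.
\end{equation}
Thus $\zeta_1,\ldots,\zeta_n$ are fixed linear functions of the matrices of $\xi_0,\xi_1,\xi_2$ on $\cH_A\otimes\C$, and they determine $(B,\mu_1,\mu_2)$.

Choose a section $\sigma_0$ of an ample line bundle on $\cM_{\overline\Q}$ whose non-vanishing locus is a small affine neighbourhood of $A$. We take it so small that it carries a basis of the de Rham homology, and regular functions $q=(q_i)$ forming local coordinates centred at $A$. Let $U=(U_l)$ be the entries of the three endomorphisms in this basis. After we replace the bundle and $\sigma_0$ by powers, the $\sigma_0q_i$ and $\sigma_0U_l$ extend to sections on $Y_{\overline\Q}$. Together with $\sigma_0$ and a generating set of sections, they define a morphism
$$
\varphi\colon Y_{\overline\Q}\longrightarrow\mathbb P^{m_0}.
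$$
Fix a coordinate polydisc $|q_i|\le3r_0$ about $A$, and lift it to a neighbourhood of the point representing $A$ in Siegel space. We choose $M$ so large that every $A_B$ lies in the part $|q_i|\le r_0$ of this neighbourhood. Neither $\varphi$ nor $M$ depends on $X$. By \eqref{zeta}, we may regard $\cT$ as a subset of $Y(\overline\Q)$.

\begin{lemma}\label{indep}
There is an integer $J\ll X^{1-\delta_1/4}\log^2X$ such that the points $\varphi(\mathbf t)$, $\mathbf t\in\cT$, impose $|\cT|$ independent conditions on forms of degree $J$.
\end{lemma}

\begin{proof}
We have $R_2\le N^{2-2\ve}$. So all the vectors \eqref{zeta} lie in $\Sigma(R)$, where $R$ is a suitable constant multiple of $N$. The period matrix is holomorphic and invertible on the polydisc. Hence each $\zeta_k$ extends to a function $\zeta_k(q,U)$, holomorphic in $q$ and linear in $U$. For $\mathbf t\in\cT$, put
$$
G_{\mathbf t}(q,U)=\prod_{k=1}^nF_{\zeta_k(\mathbf t)}\big(\zeta_k(q,U)\big).
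$$
This function equals $1$ at $\mathbf t$ and $0$ on the rest of $\cT$. It is a polynomial in $U$ of degree at most $nR^{2-\delta_1}$.

At the points of $\cT$ we have $|U_l|\le X^2$. For such $U$ and for $|q_i|\le3r_0$, we have $|G_{\mathbf t}|\le\exp(O(R^{2-\delta_1}\log X))$. Truncating its Taylor series in $q$ at degree $R^{2-\delta_1}\log^2X$ therefore changes its values on $\cT$ by less than $e^{-R}$. Since $|\cT|\le X^{O(1)}$, the resulting polynomials in $(q,U)$ have an invertible evaluation matrix. We homogenize them, and note that $(1/2+\theta)(2-\delta_1)\le1-\delta_1/4$.
\end{proof}

Write $\hgt$ for the absolute logarithmic Weil height.

\begin{lemma}\label{height}
We have $\hgt(\varphi(\mathbf t))\ll\log^2X$ for all $\mathbf t\in\cT$.
\end{lemma}

\begin{proof}
By the symplectic elementary divisor theorem, $g_B$ is a composite of $O(\log X)$ isogenies between principally polarized abelian varieties, each with a prime multiplier dividing $2M_1$. Give the intermediate varieties arbitrary level-$3$ structures. An isogeny of degree $j$ changes the stable Faltings height $h_F$ by at most $\frac12\log j$, and a Weil height on $\cM$ is $O(\max(1,h_F))$ (see \cite{Faltings,Pazuki}). So all these varieties have height $O(\log X)$ on $\cM$.

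Cover $\cM_{\overline\Q}$ by finitely many open sets with bases of the de Rham homology. The isogenies with a given multiplier are parametrized by a variety that is finite over $\cM_{\overline\Q}$, and their matrices in these bases are regular functions on open subsets of it. Hence each of our $O(\log X)$ factors has a matrix of height $O(\log X)$. It follows that the de Rham matrices of $g_B$ and $g_B^{-1}$ have height $O(\log^2X)$. The same bound then holds for the $\xi_j$, and so for $\varphi(\mathbf t)$.
\end{proof}

Let $K_0\supset K$ be a number field over which $\varphi$ is defined. All points of $\cT$ are defined over $K_X=K_0(E[3N^6M_1^2])$. Since $X$ is large and $N$ is a power of $2$, this field is unramified above every prime $p>X/2$. At the places above such $p$, the curve $E$ has good reduction, $\omega,\eta$ is an integral basis, $\varphi$ extends to the integral model, and each $g_B$ has degree prime to $p$. In particular, the points of $\cT$ reduce to points of $Y(\overline\F_p)$.

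The next lemma is the only place where the smallness of $\beta_\fp$ is used.

\begin{lemma}\label{collide}
Let $\fp$ be a prime of $K$ of degree one and norm $p\in(X/2,X]$ with $\|\beta_\fp\|_p\le X^{1-\ve}$. If $E$ has CM, assume also that $a_\fp=0$. Then $\cT$ has at most $|\cT|/2$ distinct reductions at each place $\fP$ of $\overline\Q$ above $\fp$.
\end{lemma}

\begin{proof}
We denote reduction at $\fP$ by a bar. Let $\pi$ be the Frobenius endomorphism of $\bar E$, and put $\phi=a_\fp-2\pi$. It has trace $0$ and degree $D=4p-a_\fp^2$. Let $b_0=0$ and $b_1=a_\fp$, and let $b_2$ be the least absolute residue of $\beta_\fp$.

Through crystalline cohomology, $\phi$ acts on the de Rham homology of $E$ over $\Z_p$. Under Poincar\'e duality, $\pi$ acts modulo $p$ as the Cartier operator (see \cite{Oda}). So $\pi\omega\eq a_\fp\omega$ and $\pi\eta\eq\beta_\fp\omega$, which gives
\begin{equation}\label{cartier}
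\<y_j,\phi\>\eq b_j\pmod p\qquad(j=0,1,2).
\end{equation}
Our hypotheses imply that
\begin{equation}\label{small}
|b_j|N/\sqrt X\ll R_j\qquad(j=1,2).
\end{equation}

We first attach a positive definite lattice to each $B$. Let $\widehat\Z'=\prod_{\ell\ne p}\Z_\ell$ and $\mathbb A'=\widehat\Z'\otimes\Q$. We identify the prime-to-$p$ Tate module of $\bar E$ with $\cH\otimes\widehat\Z'$, and those of $\bar A$ and $\bar A_B$ with $\cH_A\otimes\widehat\Z'$. The positive definite space
$$
W=\Q\phi\oplus\Q^n
$$
embeds in $V\otimes\mathbb A'$. By \eqref{cliff}, it also embeds in $\End(\bar A)\otimes\Q$. Put $W_{(p)}=\Z_{(p)}\phi\oplus\Z_{(p)}^n$.

Write $2\phi=f_0\phi_0$, where $f_0$ is a positive integer prime to $p$ and $\phi_0$ is primitive in $\ft_0\otimes\Z_\ell$ for every $\ell\ne p$. Set
$$
D_0=Q(\phi_0)=4D/f_0^2,\qquad\Delta=(M_1N)^4D_0\le X^4.
$$
In a unimodular $\Z_\ell$-lattice, a nondegenerate primitive sublattice and its orthogonal complement have the same determinant up to a unit. So the rank two lattice
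$$
L_0=M_1N\big(\phi^\perp\cap(\ft_0\otimes\widehat\Z')\big)
$$
has determinant $\Delta$ up to a unit. By \eqref{rho}, the unimodular lattice $\Lambda_B=\rho_B^{-1}(\Lambda)\otimes\widehat\Z'$ contains $M_1N\ft_0$, and hence contains $L_0$. It follows that
$$
L_B=\{v\in W_{(p)}:\ v\in\Lambda_B\}
$$
is a positive definite integral $\Z$-lattice of rank $n+1$ whose determinant divides $\Delta$. It contains $\mu_1$ and $\mu_2$.

Let $\nu=N\phi/D$. If $t\in\ft_0\otimes\widehat\Z'$ satisfies $\<t,\phi_0\>=1$, then the vector $2M_1Nt\in\Lambda_B$ projects orthogonally to $M_1f_0\nu$ in $W\otimes\mathbb A'$. Also $\nu$ lies in the dual of $W_{(p)}$. Therefore $M_1f_0\nu$ lies in the dual lattice $L_B^\vee$.

We now sort the elements of $\cT$ according to the following four data.

(a) \emph{The isometry class of $L_B$.} A Minkowski reduced Gram matrix has diagonal entries $d_1\le\cdots\le d_{n+1}$ with product $O(\Delta)$, and there are $O(\Delta^2)$ such diagonals. For each of them, the number of choices for the other entries is $\ll\prod_id_i^{\,n+1-i}\le(\prod_id_i)^{n/2}$. So there are $O(\Delta^{n/2+2})$ classes. We fix a representative $L$ of each class and, for each $B$, an isometry $\iota_B\colon L_B\to L$. We extend $\iota_B$ to $V\otimes\mathbb A'$ by the identity on $W^\perp$.

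(b) \emph{The lattice $\iota_B(\Lambda_B)$.} It lies between $(L\otimes\widehat\Z')\oplus L_0$ and the dual of this lattice, and the index between these two is at most $\Delta^2$. Its quotient by $L\otimes\widehat\Z'$ is a lattice in $W^\perp$, so is generated by two elements. Thus there are at most $\Delta^4$ possibilities.

(c) \emph{The class of $\iota_B(\nu)$ modulo $L^\vee$, and the cube containing $\iota_B(\nu)$ in a fixed grid of side $N/\sqrt X$ in $L\otimes\R$.} Since $|\nu|=N/\sqrt D$ and $D\le4X$, the number of possibilities is
$$
\ll\big(f_0\sqrt{X/D}\big)^{n+1}\ll(X/D_0)^{(n+1)/2}.
$$

(d) \emph{The vectors $\iota_B(b_j\nu+\mu_j)$ for $j=1,2$.} Once (c) is given, the $j$th vector lies in a known coset of $L^\vee$ and, by \eqref{small}, in a known ball of radius $O(R_j)$. Nonzero vectors of $L$ have length at least $1$, and $[L^\vee:L]\le\Delta$. So there are $O(R_j^{n+1}\Delta)$ possibilities.

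Multiplying these bounds and using Lemma \ref{count}, we see that the number of parts is
\begin{align}\label{parts}
&\ll\Delta^8\big(N^2\sqrt X\,R_1R_2\big)^{n+1}\ll X^{36}\big(N^2\sqrt X\,R_1R_2\big)^n\notag\\
&\ll X^{120-\theta n}|\cT|\le|\cT|/X.
\end{align}
It remains to show that each part has $O(1)$ reductions.

Let $\Theta\subset O(W_{(p)})$ consist of the products of an even number of reflections in vectors $v\in W_{(p)}$ with $Q(v)\in\Z_{(p)}^\times$. This subgroup has index at most $4$. Indeed, if $Q(e)=Q(e')$ is a unit, then one of $Q(e\pm e')$ is a unit, so at most two such reflections carry $e'$ to $e$. Applying this successively to the standard basis of $\Z^n$ reduces any isometry to one that fixes $\Z^n$ and sends $\phi$ to $\pm\phi$.

After dividing each part into at most four, we may thus assume that any two of its elements $(B,\mu_1,\mu_2)$ and $(B',\mu_1',\mu_2')$ satisfy
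\begin{equation}\label{sigma}
\sigma:=\iota_{B'}^{-1}\iota_B\in\Theta,\qquad\sigma\Lambda_B=\Lambda_{B'},\qquad\sigma(b_j\nu+\mu_j)=b_j\nu+\mu_j'.
\end{equation}
Write $\sigma$ as the product of the reflections in $v_1,\ldots,v_{2k}$ as above. Then $\tilde\sigma=v_1\cdots v_{2k}$ is a unit of $\End(\bar A)\otimes\Z_{(p)}$. So
$$
\psi=g_{B'}\tilde\sigma g_B^{-1}\colon\bar A_B\longrightarrow\bar A_{B'}
$$
is a prime-to-$p$ quasi-isogeny that respects the polarizations up to a scalar.

For $\ell\ne p$, the action of $\psi$ on $\cH_A\otimes\Q_\ell$ is a product of an even number of vectors of $V\otimes\Q_\ell$. It induces the rotation $\rho_{B'}\sigma\rho_B^{-1}$, which preserves $\Lambda\otimes\Z_\ell$ by \eqref{sigma}. An even product of vectors is determined up to a scalar by the rotation it induces, and this defines a morphism $SO(V)\to PGL(\cH_A\otimes\Q)$.

For odd $\ell$, the argument above shows that $O(\Lambda\otimes\Z_\ell)$ is generated by reflections in vectors of unit norm. Hence $\psi\in\Q_\ell^\times\,GL(\cH_A\otimes\Z_\ell)$. For $\ell=2$, the class of $\psi$ lies in the image of the fixed compact group $SO(\Lambda\otimes\Z_2)$. Therefore, after multiplication by an element of $\Z_{(p)}^\times$, the map $\psi$ is an isogeny whose kernel is killed by a power of $2$ depending only on $n$.

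Finally we compute in de Rham homology over $\Z_p$. There conjugation by $\tilde\sigma$ is again $\sigma$, extended by the identity on $W^\perp$. The projection of $Ny_j$ to $W\otimes\Q_p$ is $\<y_j,\phi\>\nu$. So \eqref{sigma} gives
$$
\sigma(Ny_j+\mu_j)=Ny_j+\mu_j'+\big(\<y_j,\phi\>-b_j\big)(\sigma\nu-\nu)\qquad(j=0,1,2).
$$
Each reflection in a $v_i$ moves a vector of the dual of $W_{(p)}$ by an element of $W_{(p)}$. Hence $\sigma\nu-\nu\in W_{(p)}$, and by \eqref{cartier} the last term vanishes modulo $p$. This means that $\psi\bar\xi_j\psi^{-1}=\bar\xi_j'$ for $j=0,1,2$.

Thus the reduction of the second point is determined by that of the first, by $\ker\psi$, and by a level-$3$ structure. There are $O(1)$ possibilities, and the lemma follows from \eqref{parts}.
\end{proof}

The last lemma relates the sums $S_p(P)$ to finite quasi-periods.

\begin{lemma}\label{reduce}
Assume \eqref{lam} and let $f(x)=x(x+1)(x+\lambda)$. There are linear forms $u,v\colon\Q[k]\to\Q$ such that, for each $P$ and all large $p$,
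$$
S_p(P)\eq[x^{p-1}]\,\big(u(P)x+v(P)\big)f(x)^{(p-1)/2}\pmod p.
$$
We have $u(1)=0$, $v(1)=1$ and $u(k)=(m+d)/(2(m-d)(1-\lambda))$. If $m=-d$, then $u(k^2)=-1/(4(1-\lambda))$.
\end{lemma}

\begin{proof}
Put $c_l=\binom{(p-1)/2}{l}$, so that $c_l\eq\binom{2l}l/(-4)^l\pmod p$ for $0\le l<p$. Let $F(t)=\sum_lc_l^2t^l$, and let a star denote $t\,d/dt$. By \cite[Lemma 4.1]{Sun},
$$
T_k(b,c)^2=\sum_{l=0}^k\binom{k+l}{2l}\binom{2l}l^2c^ld^{k-l}.
$$
So the generating function of the $T_k(b,c)^2$ is $\sum_l\binom{2l}l^2(cz)^l(1-dz)^{-2l-1}$. Consequently
\begin{equation}\label{gen}
\sum_{k=0}^{p-1}T_k(b,c)^2z^k\eq(1-dz)^{p-1}F\bigg(\frac{16cz}{(1-dz)^2}\bigg)\pmod p,
\end{equation}
because both sides are polynomials of degree less than $p$ which agree modulo $(p,z^p)$.

Using $2lc_l\eq(1-2l)c_{l-1}\pmod p$ and comparing coefficients, we find that
\begin{equation}\label{ode}
(1-t)F^{**}\eq tF^*+\frac t4F,\qquad2(1-t)F^*\eq tF+\sum_lc_lc_{l-1}t^l\pmod p.
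\end{equation}
By the first relation, applying $(z\,\partial/\partial z)^j$ to the right side of \eqref{gen} gives $(1-dz)^{p-1}(C_jF+C_j'F^*)$. Here $C_j,C_j'\in\Q(z)$ are independent of $p$ and regular at $z=1/m$. Direct differentiation shows that $C_1'=(1+dz)/(1-dz)$, and that $C_2'=-1/2$ when $dz=-1$.

Now put $z=1/m$. The coefficients of $x^{p-1}$ and $x^{p-2}$ in $f^{(p-1)/2}$ are $F(\lambda)$ and $\sum_lc_lc_{l-1}\lambda^l$. So the second relation in \eqref{ode} proves the lemma, with $u(k^j)=C_j'(1/m)/(2(1-\lambda))$.
\end{proof}

We can now prove the results stated in Section 1.

\medskip
\noindent{\it Proof of Theorem \ref{main}}. Let $\mathcal S$ be the set of primes $\fp$ satisfying the hypotheses of Lemma \ref{collide}. Choose homogeneous coordinates in $K_X$ for the points $\varphi(\mathbf t)$. By Lemma \ref{indep}, there are $|\cT|$ monomials of degree $J$ whose evaluation determinant at these points is nonzero.

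Let $\fP$ be a prime of $K_X$ above some $\fp\in\mathcal S$. Scale the coordinates of each point to be $\fP$-integral and not all divisible by $\fP$. By Lemma \ref{collide}, the evaluation matrix then has rank at most $|\cT|/2$ modulo $\fP$. Since $K_X$ is unramified above $p$, its determinant is divisible at $\fP$ by $p^{\lceil|\cT|/2\rceil}$.

In the normalized product formula, the places above $\fp$ have total weight $1/[K:\Q]$. Estimating the determinant trivially at all other places, we get
$$
\frac{|\cT|}{2[K:\Q]}\sum_{\fp\in\mathcal S}\log p\le J\sum_{\mathbf t\in\cT}\hgt(\varphi(\mathbf t))+|\cT|\log|\cT|.
$$
Lemmas \ref{count}--\ref{height} now give
$$
|\mathcal S|\ll X^{1-\delta_1/4}\log^3X.
$$
Summing over dyadic intervals proves both parts of the theorem, with $\delta=\delta_1/5$.\qed

\medskip
\noindent{\it Proof of Theorem \ref{sums}}. Take $u$ as in Lemma \ref{reduce}; that lemma gives (i) at once. The curve $y^2=x(x+1)(x+\lambda)$ has $j$-invariant
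$$
\frac{256(\lambda^2-\lambda+1)^3}{\lambda^2(1-\lambda)^2}.
$$
If the curve has CM, this number is an integer. Then $\lambda$ and $1-\lambda$ are units at all odd primes, which forces $\lambda\in\{-1,2,1/2\}$. So (ii) follows from Theorem \ref{main}(i).

For these three values of $\lambda$ the $j$-invariant is $1728$, and $a_p=0$ for large $p\eq3\pmod4$. Theorem \ref{main}(ii) handles these primes. The eigenline of the complex multiplication complementary to $dx/y$ is Galois stable, so it is spanned by $(x-\alpha)dx/y$ for some $\alpha\in\Q$. For large $p\eq1\pmod4$, Frobenius commutes with the complex multiplication, so the Cartier operator preserves this line. Its image is spanned by $dx/y$, so it kills the line. Hence $S_p(P)\eq(\alpha u(P)+v(P))a_p\pmod p$, which completes the proof of (iii).\qed

\medskip
\noindent{\it Proof of Corollary \ref{cor}}. Take $f(x)=x^3+x$ and $\eta=2x\,dx/y$. For $p\eq3\pmod4$ we have $a_p=0$ and
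$$
\beta_p\eq2\binom{(p-1)/2}{(p-3)/4}=\binom{(p+1)/2}{(p+1)/4}\pmod p.
$$
So \eqref{cor1} follows from Theorem \ref{main}(ii). For \eqref{cor2}, take $(b,c,m)=(1,1,-1)$. Then $\lambda=-4$ and $m\ne-d$, and we apply Lemma \ref{reduce} and Theorem \ref{sums}(ii).

For the last assertion we may assume that $\Phi$ is irreducible of positive degree. Let $\alpha$ be a root. The case $\alpha=0$ is contained in Theorem \ref{sums}(ii). Otherwise, each large $p$ with $\Phi(S_p(P))\eq0\pmod p$ lies below a prime $\fp$ of degree one of $\Q(\alpha)$ such that $S_p(P)\eq\alpha\pmod\fp$. At this prime the differential $\alpha^{-1}(u(P)x+v(P))dx/y$ has $\beta_\fp=1$. Theorem \ref{main}(i), applied over $\Q(\alpha)$, bounds the number of such primes as required.\qed

\end{document}
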